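\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\cK{{\cal K}}
\def\cP{{\cal P}}
\def\cMT{{\cal M}_T(\Sigma)}
\def\supp{{\rm supp}\,}
\def\eop{\hfill$\Box$\medskip}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{ex}[defin]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the decomposition theorem\\ for analytic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a locally compact abelian group with ordered dual act on a space of
measures. Asmar and Montgomery-Smith showed that an analytic measure is the
unconditional sum of its martingale differences, and deduced that operators
commuting with the action preserve analyticity. We derive both results from
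one inequality for Poisson integrals, which rests on computing the Laplacian
of an explicit function. The proof uses no transference theorem, maximal
inequality or theorem of spectral synthesis.

A.M.S. Subject Classification: 43A17, 43A32.

Keywords: analytic measure, ordered group, subharmonic function,
F.\&M.\ Riesz Theorem.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the generalized F.\&M.~Riesz Theorem of
Asmar and Montgomery-Smith \cite{am}. That result has two ancestors. For a
compact abelian group with ordered dual, Helson and Lowdenslager \cite{hl}
proved that analyticity of a measure passes to both parts of its Lebesgue
decomposition. Forelli \cite{forelli}, following de Leeuw and Glicksberg
\cite{dg}, proved the same for flows on a locally compact space, the
decomposition being relative to a quasi-invariant measure.

In \cite{am}, a locally compact abelian group with ordered dual acts on an
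abstract space of measures. The main result has two parts. An analytic
measure is the unconditional sum of its martingale differences
\cite[Theorem 5.1]{am}, and a bounded operator commuting with the action
preserves analyticity \cite[Theorem 6.4]{am}. The proof, which is the only
one we know of, combines the transference principle of \cite{amss}, the
maximal inequalities of Burkholder and Doob, the Jensen inequality of Helson
and Lowdenslager, spectral synthesis, and several homomorphism theorems. It
also needs the case of the real line, which comes from Littlewood-Paley
theory in $H^1(\R)$ \cite{amss} or from the analytic Radon-Nikod\'ym property
\cite{ams2}.

None of these is used below. We start from the fact that
$$U(z,w)=4|z|-(|z|^2+|w|^2)^{1/2}$$
is subharmonic on complex lines whose slope has modulus at most $1$. This
yields, directly for measures, an inequality for Poisson integrals along a
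one-parameter subgroup. The decomposition follows because finitely many
martingale differences can be imitated by a single such subgroup. The result
on operators follows because the Haar averages of an analytic measure are
norm limits of convex combinations of its translates.

We obtain an explicit constant, and we drop the assumption in
\cite[Theorem 6.4]{am} that the one-parameter subgroups act in a sup path
attaining way. One hypothesis that is tacit in that theorem has to be stated:
the image measure must be weakly measurable. This is part of the meaning of
the conclusion, and Example~\ref{example} shows that it can fail.

Several ideas are borrowed. Lemma~\ref{scalar} is a case of the
unconditionality of Hardy martingales, for which see Garling \cite{gar}.
Proving such an inequality with a special function is Burkholder's method
\cite{bur}; see \cite{bo,bjv} for sharp results on conformal martingales.
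Recovering a multiplier as the average of a martingale transform is the
method of Stein \cite{stein} and of Gundy and Varopoulos \cite{gv}, and was
used for vector-valued analytic functions by Blower \cite{blower}. Imitating
several variables by widely separated frequencies in one variable is a
familiar device; see Bourgain \cite{bourgain}. Lemma~\ref{norming}, the use
of finite partitions in Section~4, and the shift by a small character in
Section~6 are adapted from \cite{amss}.

Section~2 recalls the structure of orders, which is needed to state the
results, and Section~3 defines analyticity. The inequality is proved in
Section~4, the decomposition in Section~5, and the result on operators in
Section~6. We now fix the setting, which is that of \cite{am}.

Let $G$ be a locally compact abelian group with dual $\Gamma$ and measure
algebra $M(G)$. Let $M(\Sigma)$ be the Banach space of complex measures on a
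measurable space $(\Omega,\Sigma)$, and let $T=(T_t)_{t\in G}$ be a
representation of $G$ on $M(\Sigma)$ with $\|T_t\|\le c$. A measure $\mu$ is
{\em weakly measurable} if $t\mapsto T_t\mu(A)$ is Borel for each
$A\in\Sigma$. These measures form a closed subspace $\cMT$. For
$\lambda\in M(G)$ and $\mu\in\cMT$, put
$$\lambda*_T\mu(A)=\int_G T_{-t}\mu(A)\,d\lambda(t).$$
In particular $T_t\mu=\delta_{-t}*_T\mu$.

\begin{defin}
The representation $T$ is sup path attaining if
$T_t(\lambda*_T\mu)=\lambda*_TT_t\mu$ for all $t,\lambda,\mu$ as above, and
there is a constant $C$ such that
\begin{equation}\label{spa}
\|\mu\|\le C\sup_h\Big\|\,t\mapsto\int_\Omega h\,d(T_t\mu)\Big\|_{L^\infty(G)}
\qquad(\mu\in\cMT),
\end{equation}
where $h$ runs over the measurable functions with $|h|\le1$.
\end{defin}

We assume throughout that $T$ is sup path attaining. The usual rules of
convolution then hold (see \cite[Section 1]{amss}): $\lambda*_T\mu\in\cMT$,
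$$\|\lambda*_T\mu\|\le c\|\lambda\|\,\|\mu\|,\qquad
\lambda'*_T(\lambda*_T\mu)=(\lambda'*\lambda)*_T\mu .$$

\section{Orders on the dual group}

Fix a measurable order $P$ on $\Gamma$, so that $P+P\subset P$,
$P\cup(-P)=\Gamma$ and $P\cap(-P)=\{0\}$. The objects in the decomposition
theorem are defined by the following form of Hahn's theorem, from \cite{ams}.

\begin{thm}\label{order}
There are a totally ordered set $\Pi$ with largest element $\alpha_0$, open
subgroups $C_\alpha$ of $\Gamma$, and continuous homomorphisms
$\psi_\alpha:\Gamma\to\R$ $(\alpha\in\Pi)$ such that, with
$D_\alpha=C_\alpha\cap\ker\psi_\alpha$:\\
(i) $C_\alpha\subset D_\beta$ if $\alpha>\beta$, and $\Gamma$ is the disjoint
union of $C_{\alpha_0}$ and the sets $C_\alpha\setminus D_\alpha$,
$\alpha<\alpha_0$;\\
(ii) a character $\chi\in C_\alpha\setminus D_\alpha$ lies in $P$ exactly
when $\psi_\alpha(\chi)>0$;\\
(iii) $C_{\alpha_0}=\{0\}$ if $\Gamma$ is discrete, and $D_{\alpha_0}$ has
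empty interior otherwise.
\end{thm}

Let $G_\alpha$ be the annihilator of $C_\alpha$ in $G$, a compact group, and
let $\mu_\alpha$ be its normalized Haar measure. For $\alpha<\alpha_0$, let
$d_\alpha$ be $\mu_\alpha$ minus the normalized Haar measure of the
annihilator of the open subgroup $D_\alpha$. Thus
$$\widehat{\mu_\alpha}=1_{C_\alpha},\qquad
\widehat{d_\alpha}=1_{C_\alpha\setminus D_\alpha}.$$

A continuous homomorphism $\psi:\Gamma\to\R$ has an adjoint $\phi:\R\to G$,
given by $\chi(\phi(s))=e^{is\psi(\chi)}$. For $h\in L^1(\R)$, let
$\Phi(h)\in M(G)$ be the image of $h(s)\,ds$ under $\phi$, so that
$\widehat{\Phi(h)}=\widehat h\circ\psi$. When $\psi=\psi_\alpha$ we write
$\phi_\alpha$ and $\Phi_\alpha$.

Let $\cK$ be the dense ideal of those $k\in L^1(G)$ for which $\widehat k$
has compact support. This support meets only finitely many cosets $Q$ of
$C_{\alpha_0}$. Hence $k$ is a finite sum $\sum_Qk_Q$ with
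$\widehat{k_Q}=1_Q\widehat k$, and
\begin{equation}\label{finite}
k=\mu_{\alpha_0}*k+\sum_{\alpha<\alpha_0}d_\alpha*k,
\end{equation}
again with finitely many nonzero terms. If $\psi$ vanishes on $C_{\alpha_0}$,
as $\psi_\alpha$ does for $\alpha<\alpha_0$, then it has a constant value
$\psi(Q)$ on each coset, and comparing Fourier transforms gives
\begin{equation}\label{eigen}
\Phi(h)*k_Q=\widehat h(\psi(Q))\,k_Q .
\end{equation}

\section{Analyticity}

As in \cite{am}, $H^\infty(G)$ consists of the $f\in L^\infty(G)$ such that
$\int_G g(t)f(-t)\,dt=0$ whenever $g\in L^1(G)$ and $\widehat g=0$ on $P$. On
$\R$ we use the order $[0,\infty)$. Functions in $H^\infty(\R)$ then have
holomorphic Poisson integrals in the upper half-plane.

\begin{defin}
A measure $\mu\in\cMT$ is weakly analytic if $t\mapsto T_t\mu(A)$ belongs to
$H^\infty(G)$ for all $A\in\Sigma$. It is $\psi$-analytic if
$s\mapsto T_{\phi(s)}\mu(A)$ belongs to $H^\infty(\R)$ for all $A\in\Sigma$.
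\end{defin}

In other words, $\mu$ is weakly analytic when $g*_T\mu=0$ for all
$g\in L^1(G)$ with $\widehat g=0$ on $P$. It is $\psi$-analytic when
$\Phi(h)*_T\mu=0$ for all $h\in L^1(\R)$ with $\widehat h=0$ on $[0,\infty)$.

We use (\ref{spa}) only through the next lemma.

\begin{lemma}\label{norming}
For $\nu\in\cMT$,
$$\|\nu\|\le C\sup\{\|k*_T\nu\|:\ k\in\cK,\ \|k\|_1\le1\}.$$
In particular, $\nu=0$ if $k*_T\nu=0$ for all $k\in\cK$.
\end{lemma}
{\bf Proof.} We have
$\int_Gk(t)\int_\Omega h\,d(T_{-t}\nu)\,dt=\int_\Omega h\,d(k*_T\nu)$. Now
compute the $L^\infty$ norm in (\ref{spa}) by duality with $\cK$. \eop

\begin{lemma}\label{basic}
Let $\mu$ be weakly analytic.\\
(i) If $\lambda\in M(G)$ and $\widehat\lambda=0$ on $P$, then
$\lambda*_T\mu=0$.\\
(ii) The measures $\mu_\alpha*_T\mu$ and $d_\alpha*_T\mu$ are
$\psi_\alpha$-analytic.
\end{lemma}
{\bf Proof.} For (i), note that $(k*\lambda)*_T\mu=0$ for all $k\in\cK$. For
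(ii), let $\widehat h=0$ on $[0,\infty)$. Since $\psi_\alpha\ge0$ on
$P\cap C_\alpha$, part (i) applies to $\Phi_\alpha(h)*\mu_\alpha$ and to
$\Phi_\alpha(h)*d_\alpha$. \eop

\section{An inequality for Poisson integrals}

Let $p_y(s)=y/(\pi(s^2+y^2))$ be the Poisson kernel, so that
$\widehat{p_y}(\xi)=e^{-y|\xi|}$. Fix a continuous homomorphism
$\psi:\Gamma\to\R$.

\begin{thm}\label{poisson}
Let $\nu$ be $\psi$-analytic, and put $\nu_y=\Phi(p_y)*_T\nu$.\\
(i) If $y_0>y_1>\dots>y_n>0$ and $|\epsilon_j|\le1$, then
$$\Big\|\sum_{j=1}^n\epsilon_j(\nu_{y_j}-\nu_{y_{j-1}})\Big\|\le4c^2\|\nu\|.$$
(ii) In norm, $\nu_y$ has a limit as $y\to\infty$, and $\nu_y\to\nu$ as
$y\to0$. The map $s\mapsto T_{\phi(s)}\nu$ is norm continuous.
\end{thm}

The assertions about $y\to0$ and continuity have earlier forms in
\cite{forelli,ams2}. We need two lemmas. The first concerns a random walk in
the upper half-plane. Given $v_0>\dots>v_n>0$, let $\xi_1,\dots,\xi_n$ be
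independent random variables, $\xi_j$ having density $p_{v_{j-1}-v_j}$. Put
$$s_0=0,\qquad s_j=\xi_1+\dots+\xi_j,\qquad Z_j=s_j+iv_j .$$

\begin{lemma}\label{scalar}
If $f$ is bounded and holomorphic in the upper half-plane and
$|\epsilon_j|\le1$, then
$$\E\Big|\sum_{j=1}^n\epsilon_j\big(f(Z_j)-f(Z_{j-1})\big)\Big|
\le4\,\E|f(Z_n)|.$$
\end{lemma}
{\bf Proof.} For $b\in\C$ and $|\epsilon|\le1$, we first check that
$$u(z)=U(z,b+\epsilon z)=4|z|-R(z),\qquad
R(z)=(|z|^2+|b+\epsilon z|^2)^{1/2},$$
is subharmonic on $\C$. For $z\ne0$,
$$2R\,\Delta R\le\Delta(R^2)=4(1+|\epsilon|^2)\le8,$$
so $\Delta R\le4/R\le4/|z|=4\Delta|z|$ and $\Delta u\ge0$. Also
$R(z)\le R(0)+\sqrt2\,|z|$, so $u$ has a minimum at $0$, and the sub-mean
value inequality holds there too.

Let $g_j$ be the sum of the first $j$ terms in the statement, with $g_0=0$.
Condition on $\xi_1,\dots,\xi_{j-1}$, and set
$b=g_{j-1}-\epsilon_jf(Z_{j-1})$. The function
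$z\mapsto U(f(z),b+\epsilon_jf(z))$ is bounded, continuous and subharmonic in
the upper half-plane. Its value at $Z_{j-1}$ is therefore at most its Poisson
integral over the line ${\rm Im}\,z=v_j$. That value is
$U(f(Z_{j-1}),g_{j-1})$, and that integral is the conditional expectation of
$U(f(Z_j),g_j)$. Hence $\E\,U(f(Z_j),g_j)$ is nondecreasing in $j$, and
$$0\le U(f(Z_0),0)\le\E\,U(f(Z_n),g_n)\le4\,\E|f(Z_n)|-\E|g_n|.$$
\eop

The second lemma is Orlicz's classical theorem \cite{orlicz}. We include the
proof.

\begin{lemma}\label{orlicz}
Let $(\eta_i)$ be a family in $M(\Sigma)$ whose finite signed sums
$\sum\pm\eta_i$ all have norm at most $B$. Then only countably many $\eta_i$
are nonzero, and $\sum\eta_i$ converges unconditionally in norm.
\end{lemma}
{\bf Proof.} Otherwise Cauchy's criterion fails. There are then $\delta>0$
and sums $x_1,x_2,\dots$ over disjoint finite sets of indices with
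$\|x_j\|\ge\delta$. Write $x_j=f_j\sigma$ for a single positive measure
$\sigma$. Averaging over signs, and using Khintchine's inequality (with
constant $\kappa>0$) and the Cauchy-Schwarz inequality, we get
$$B\ge\E\Big\|\sum_{j=1}^n\pm x_j\Big\|
\ge\kappa\int\Big(\sum_{j=1}^n|f_j|^2\Big)^{1/2}d\sigma
\ge\frac{\kappa}{\sqrt n}\sum_{j=1}^n\|x_j\|\ge\kappa\delta\sqrt n$$
for all $n$, which is impossible. \eop

\noindent
{\bf Proof of Theorem \ref{poisson}.} For $y>0$ put
$$F(x+iy)=T_{\phi(x)}\nu_y=\Phi\big(p_y(x+\cdot)\big)*_T\nu .$$
Then $F$ is norm continuous, $\|F\|\le c\|\nu\|$, and
$F(z+s)=T_{\phi(s)}F(z)$ for real $s$. For $A\in\Sigma$, the function
$F(\cdot)(A)$ is the Poisson integral of $s\mapsto T_{\phi(s)}\nu(A)$, so it
is holomorphic.

(i) Run the walk with heights $v_j=(y_j+y_n)/2$, and let
$$W=\sum_{j=1}^n\epsilon_j\big(F(Z_j)-F(Z_{j-1})\big).$$
This is a bounded continuous function of $(\xi_1,\dots,\xi_n)$, hence Bochner
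integrable. For a finite measurable partition $\cal A$ of $\Omega$, apply
Lemma~\ref{scalar} to each $F(\cdot)(A)$ and add:
$$\E\sum_{A\in\cal A}|W(A)|\le4\,\E\|F(Z_n)\|\le4c\|\nu\|.$$
The supremum of the left side over $\cal A$ is $\E\|W\|$. Indeed, this holds
for a random measure with finitely many values, by taking a common refinement
of partitions, and it extends to $W$ by approximation in mean. Thus
$\E\|W\|\le4c\|\nu\|$.

The variable $s_n-s_j$ has the even density $p_{v_j-v_n}$ if $j<n$, and is
zero if $j=n$. By Poisson's formula,
$$\E\,T_{-\phi(s_n)}F(Z_j)=\E\,F\big(iv_j-(s_n-s_j)\big)
=F\big(i(2v_j-v_n)\big)=\nu_{y_j}.$$
So the sum in (i) equals $\E\,T_{-\phi(s_n)}W$, which has norm at most
$4c^2\|\nu\|$.

(ii) By (i) and Lemma~\ref{orlicz}, the series
$\sum(\nu_{y_j}-\nu_{y_{j-1}})$ converges for every strictly monotone
sequence $(y_j)$. Hence $\nu_y$ has norm limits at $0$ and at $\infty$. For
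$k\in\cK$, we have $\Phi(p_y)*k\to k$ in $L^1(G)$ as $y\to0$, so the limit at
$0$ is $\nu$ by Lemma~\ref{norming}. Finally, $s\mapsto T_{\phi(s)}\nu$ is
the uniform limit of the continuous maps $s\mapsto F(s+iy)$. \eop

\section{The decomposition of an analytic measure}

The following is \cite[Theorem 5.1]{am}, with an explicit constant.

\begin{thm}\label{decomp}
Let $T$ be sup path attaining and let $\mu$ be weakly analytic. Then
$d_\alpha*_T\mu=0$ for all but countably many $\alpha<\alpha_0$, and
\begin{equation}\label{series}
\mu=\mu_{\alpha_0}*_T\mu+\sum_{\alpha<\alpha_0}d_\alpha*_T\mu
\end{equation}
unconditionally in norm. Moreover, whenever $|\epsilon_\alpha|\le1$,
\begin{equation}\label{signs}
\Big\|\sum_{\alpha<\alpha_0}\epsilon_\alpha\,d_\alpha*_T\mu\Big\|
\le4c^3C\|\mu\|.
\end{equation}
\end{thm}
{\bf Proof.} Fix $k\in\cK$ with $\|k\|_1\le1$, and put $\nu=k*_T\mu$. Let
$\alpha_1>\dots>\alpha_n$ be the indices below $\alpha_0$ for which
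$d_\alpha*k\ne0$. Write $\nu$ as the finite sum of the measures
$\nu^Q=k_Q*_T\mu$, keeping only the nonzero terms. Say that $Q$ has level $0$
if $Q=C_{\alpha_0}$, and level $l\ge1$ if
$Q\subset C_{\alpha_l}\setminus D_{\alpha_l}$. In the second case
$\psi_{\alpha_l}(Q)>0$, since otherwise $Q$ would miss $P$ and $\nu^Q$ would
vanish. Also $\psi_{\alpha_j}(Q)=0$ for $j>l$, by Theorem~\ref{order}(i).

For a large integer $N$, set
$$\psi=\sum_{j=1}^nN^{2j}\psi_{\alpha_j},\qquad
y_j=N^{-2j-1}\quad(0\le j\le n).$$
Then $\psi(Q)=0$ at level $0$, and
$\psi(Q)=N^{2l}(\psi_{\alpha_l}(Q)+o(1))$ at level $l\ge1$. So for large $N$
all the numbers $\psi(Q)$ are nonnegative. By (\ref{eigen}), $\nu$ is then
$\psi$-analytic, and
$$\nu_{y_j}=\sum_Qe^{-y_j\psi(Q)}\nu^Q .$$
As $N\to\infty$, the coefficient of $\nu^Q$ tends to $1$ if $Q$ has level at
most $j$, and to $0$ otherwise. Therefore
$\nu_{y_j}-\nu_{y_{j-1}}\to d_{\alpha_j}*_T\nu$, and
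Theorem~\ref{poisson}(i) gives
$$\Big\|\sum_{j=1}^n\epsilon_{\alpha_j}d_{\alpha_j}*_T(k*_T\mu)\Big\|
\le4c^2\|\nu\|\le4c^3\|\mu\|.$$
Taking the supremum over $k$ and using Lemma~\ref{norming}, we obtain
(\ref{signs}) when only finitely many $\epsilon_\alpha$ are nonzero.

Lemma~\ref{orlicz} now gives the countability, the unconditional convergence,
and (\ref{signs}) in general. By (\ref{finite}), the two sides of
(\ref{series}) have the same convolution with each $k\in\cK$, so they are
equal. \eop

\section{F. and M. Riesz theorems}

Our last goal is \cite[Theorem 6.4]{am}, in the following form.

\begin{thm}\label{operator}
Let $T$ be sup path attaining, let $\cP$ be a bounded operator on $M(\Sigma)$
that commutes with every $T_t$, and let $\mu$ be weakly analytic. Then
$\cP\mu$ is weakly analytic, provided that it is weakly measurable.
\end{thm}

The proviso is necessary by the definition of weak analyticity. It is vacuous
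when all measures are weakly measurable, as in the classical settings listed
in \cite[Example 1.3]{am}. It also holds automatically for $G=\R$, by
Theorem~\ref{poisson}(ii).

As in \cite{am}, the theorem applies to Lebesgue decompositions. Suppose that
the $T_t$ are isometries and that $\sigma$ is quasi-invariant, meaning that
each $T_t\sigma$ is equivalent to $\sigma$. Two measures $\nu,\nu'$ are
mutually singular exactly when $\|\nu\pm\nu'\|=\|\nu\|+\|\nu'\|$ for both
signs. So the $T_t$ preserve singularity, and with it absolute continuity.
Hence the Lebesgue projections relative to $\sigma$ commute with $T$, and we
get the following.

\begin{cor}
In this situation, the absolutely continuous and singular parts of a weakly
analytic measure are weakly analytic, provided that they are weakly
measurable.
\end{cor}

The proof of Theorem~\ref{operator} rests on one consequence of the
decomposition.

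\begin{lemma}\label{convex}
If $\mu$ is weakly analytic and $\alpha\in\Pi$, there are finitely supported
probability measures $\sigma_n$ on $G_\alpha$ such that
$\sigma_n*_T\mu\to\mu_\alpha*_T\mu$ in norm.
\end{lemma}
{\bf Proof.} Let $X$ be the set of $\eta\in\cMT$ with
$\inf_\sigma\|\sigma*_T\eta\|=0$, where $\sigma$ runs over the finitely
supported probability measures on $G_\alpha$. This set is closed. It is also
closed under addition, because
$$\|(\sigma*\sigma')*_T(\eta+\eta')\|
\le c\|\sigma*_T\eta\|+c\|\sigma'*_T\eta'\|.$$

Let $\beta<\alpha$ and $\eta=d_\beta*_T\mu$. By Lemma~\ref{basic} and
Theorem~\ref{poisson}, $\eta_y=\Phi_\beta(p_y)*_T\eta$ converges in norm as
$y\to\infty$. The limit is $0$, since by (\ref{eigen}), for each $k\in\cK$,
$$k*_T\eta_y=\sum_{Q\subset C_\beta\setminus D_\beta}
e^{-y|\psi_\beta(Q)|}\,k_Q*_T\mu\longrightarrow0 .$$
By the continuity in Theorem~\ref{poisson}(ii), $\eta_y$ is the Bochner
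integral $\int p_y(s)T_{-\phi_\beta(s)}\eta\,ds$. Also
$\phi_\beta(\R)\subset G_\alpha$, because $\psi_\beta$ vanishes on
$C_\alpha$. So $\eta_y$ lies in the closed convex hull of the $G_\alpha$-orbit
of $\eta$. Letting $y\to\infty$ shows that $\eta\in X$.

By (\ref{series}), it follows that
$\mu-\mu_\alpha*_T\mu=\sum_{\beta<\alpha}d_\beta*_T\mu\in X$. Since
$\mu_\alpha*_T\mu$ is fixed by $G_\alpha$, the lemma is proved. \eop

\noindent
{\bf Proof of Theorem \ref{operator}.} Fix $A\in\Sigma$. Let $Y$ be the
closed linear span of the orbit of $\mu$. Since $\cP\mu$ is weakly
measurable, so is $\cP\nu$ for every $\nu\in Y$. Hence
$$L(g,\nu)=(g*_T\cP\nu)(A)$$
is a bounded bilinear form on $L^1(G)\times Y$, and
\begin{equation}\label{shift}
L(g,\delta_t*_T\nu)=L(\delta_t*g,\nu)\qquad(t\in G).
\end{equation}
We must show that $L(g,\mu)=0$ whenever $\widehat g=0$ on $P$.

We may assume that, for some $\alpha$,
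\begin{equation}\label{support}
\supp\widehat g\ \hbox{ is a compact subset of }\
\{\chi\in C_\alpha:\ \psi_\alpha(\chi)<0\}.
\end{equation}
To see this, approximate $g$ by functions $k*g$ with $k\in\cK$, and split
these by (\ref{finite}). The terms with $\alpha<\alpha_0$ satisfy
(\ref{support}). The remaining term $g_0$ is zero if $\Gamma$ is discrete.
Otherwise $\psi_{\alpha_0}\le0$ on $\supp\widehat{g_0}$, and
Theorem~\ref{order}(iii) provides characters $\chi\to0$ in $C_{\alpha_0}$
with $\psi_{\alpha_0}(\chi)<0$. The functions $\chi g_0$ satisfy
(\ref{support}) and tend to $g_0$ in $L^1(G)$.

Let $\nu=\mu_\alpha*_T\mu$, and take $\sigma_n$ from Lemma~\ref{convex}. Then
$\nu\in Y$, and $\sigma_n*g=g$ by (\ref{support}). So (\ref{shift}) gives
$$L(g,\mu)=L(g,\sigma_n*_T\mu)\longrightarrow L(g,\nu).$$
Choose $h\in L^1(\R)$ with $\widehat h=1$ on $\psi_\alpha(\supp\widehat g)$
and $\widehat h=0$ on $[0,\infty)$. Then $\Phi_\alpha(h)*g=g$, while
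$\Phi_\alpha(h)*_T\nu=0$ because $\nu$ is $\psi_\alpha$-analytic. Both
convolutions are Bochner integrals, the second by Theorem~\ref{poisson}(ii).
Putting $t=\phi_\alpha(s)$ in (\ref{shift}) and integrating against
$h(s)\,ds$, we obtain
$$L(g,\nu)=L(\Phi_\alpha(h)*g,\nu)=L(g,\Phi_\alpha(h)*_T\nu)=0 .$$
\eop

We close by showing that the proviso in Theorem~\ref{operator} cannot be
omitted, even under all the hypotheses written in \cite[Theorem 6.4]{am}.

\begin{ex}\label{example}
{\rm Let $G=\T^2$, with the dual ordered lexicographically, first coordinate
first. Let $\Omega$ be two disjoint copies of $\T^2$, with the Borel sets.
Take a discontinuous, hence nonmeasurable, character $\gamma$ of $\T$. Writing
$\tau_x\nu(A)=\nu(A+x)$, define
$$T_{(s,t)}(\nu_1,\nu_2)=(\tau_{(s,t)}\nu_1,\ \gamma(t)\tau_{(s,t)}\nu_2),$$
$$\cP(\nu_1,\nu_2)=\Big(0,\ \sum_{u\in\T}\overline{\gamma(u)}\,
\nu_1|_{\T\times\{u\}}\Big).$$
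Then $\cP$ is a contraction commuting with $T$, and $T$ commutes with
convolution. If $h$ is continuous and carried by one copy, then
$|\int h\,d(T_x\nu)|$ is continuous in $x$. Hence $T$, and its composition
with any $\phi:\R\to G$, is sup path attaining with $C=2$.

The measure $\mu=(e^{ix}dx\otimes\delta_0,\,0)$ is weakly analytic, since
$T_{(s,t)}\mu(A)$ is $e^{is}$ times a bounded Borel function of $t$. But if
$A$ is the set $(0,\pi)\times\T$ in the second copy, then
$T_{(0,t)}\cP\mu(A)=2i\gamma(t)$. So $\cP\mu$ is not weakly measurable.}
\end{ex}

\end{document}
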